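\documentclass{amsart}
\usepackage{amssymb}

\newcommand\cee{\mathfrak{c}}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\tr{\operatorname{tr}}
\newcommand\orpr[2]{\langle{#1},{#2}\rangle}
\newcommand\omegaseq[2][k]{\langle{#2}_{#1}:#1\in\omega\rangle}
\newcommand\ZFC{\mathsf{ZFC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Compact spaces that are normal off the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in $\ZFC$, a non-metrizable compact Hausdorff space~$X$ such
that $X^2\setminus\Delta$ is normal.
This answers a question that goes back to Gruenhage.
In fact, every first-countable compact Hausdorff space is a continuous image
of a compact space that is normal off the diagonal.
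\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to show, with no assumptions beyond $\ZFC$, that normality of
$X^2\setminus\Delta$ does not make a compact space~$X$ metrizable.

Here $\Delta$ is the diagonal of the square under consideration, and all
spaces are Hausdorff.
As in~\cite{AK} we call $X$ \emph{$\nabla$-normal} if $X^2\setminus\Delta$
is normal.

Several conditions on $X^2\setminus\Delta$ are known to imply that a compact
space~$X$ is metrizable.
The Lindel\"of property is one, because it makes $\Delta$ a $G_\delta$-set,
and Gruenhage~\cite{Gr} proved that paracompactness is enough.
Dow and Hart~\cite{DH} proved that it also suffices to have a cover by compact
sets that is indexed, in an order-preserving way, by~$\omega^\omega$;
see \cite{Feng} and~\cite{GS} for extensions of their theorem.

The question whether `paracompact' can be weakened to `normal' in Gruenhage's
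theorem goes back to \cite{Gr} and~\cite{GN}.
In the positive direction Arhangel'ski\u{\i} and Kombarov~\cite{AK} showed that
every $\nabla$-normal compact space is first-countable.
In the negative direction Gruenhage and Nyikos~\cite{GN} gave consistent
counterexamples, one under $\mathsf{MA}+\neg\mathsf{CH}$ and one
under~$\mathsf{CH}$.
(We also recall a consistent example of D.~T.~Soukup, based on a guessing
principle, for which we have no reference.)
The two examples just cited have hereditarily normal squares, so they also
answer Kat\v{e}tov's question from~\cite{Ka}.
Such spaces cannot be had in~$\ZFC$: Larson and Todor\v{c}evi\'c~\cite{LT}
found a model in which every compact space with a hereditarily normal square
is metrizable.
What remained was to decide whether there is a similar model for
$\nabla$-normality, or else a counterexample in~$\ZFC$.
To our knowledge this has been open until now.

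We show that counterexamples exist in~$\ZFC$, and in abundance: \emph{every}
uncountable first-countable compact space is an irreducible image of a
non-metrizable $\nabla$-normal compact space.
By the theorem of~\cite{AK} this determines the continuous images of
$\nabla$-normal compact spaces.
It also yields examples that are far from perfectly normal, unlike those with
a hereditarily normal square.

The proof has a parallel in~\cite{DH}.
There one fixes a continuous map~$\varphi$ onto~$2^{\omega_1}$ and calls a
closed set BIG if its image under~$\varphi$ is large.
Bigness survives countably many steps, and this leads to a sequence of pairs
with a cluster point on the diagonal, where there should be none.
Our argument runs in the opposite direction.
We again measure closed sets by their images under a map~$\varphi$, but we
build the space so that BIG sets produce sequences of pairs that cluster
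\emph{off} the diagonal.
Sets that are not BIG are dealt with by the Lindel\"of property.
Our spaces are first-countable, so the Cantor set takes the place
of~$2^{\omega_1}$, and the Baire category lemma of~\cite{DH} is not used.

Our ingredients are classical.
We blow up one point at a time, as in Fedorchuk's resolutions~\cite{Fe}.
The bookkeeping of length~$\cee$ is that of van Douwen's $\ZFC$
version~\cite{vD} of the Kunen line~\cite{JKR}.
The closest earlier construction is the $\mathsf{CH}$ example of~\cite{GN},
where points of a metrizable space are split in a recursion of
length~$\omega_1$.

\section*{Some preliminaries}

We use the following standard facts, all of which can be found in~\cite{En}.
A first-countable compact space has cardinality at most~$\cee$.
A compact space is first-countable if its points are $G_\delta$-sets, and it
is metrizable if it has a countable network.
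A regular $\sigma$-compact space is paracompact, hence normal; if it is also
zero-dimensional then disjoint closed sets can be separated by a clopen set.
From set theory we need only that $\cee^{\aleph_0}=\cee$ and that $\cee$~has
uncountable cofinality.

A continuous surjection between compact spaces is \emph{irreducible} if no
proper closed subset of its domain is mapped onto its range.
A bar over a subset of~$X^2$ always denotes closure in~$X^2$.

The next lemma is well known; we include the short proof.

\begin{lemma}\label{lemma.dichotomy}
  Let $T$ be a closed subset of a first-countable compact space~$Y$.
  \begin{enumerate}
  \item If $T$ is countable then it is a $G_\delta$-set in~$Y$.
  \item If $T$ is uncountable then it has a countable subset whose closure has
        cardinality~$\cee$. In particular $|T|=\cee$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1) fix a countable local base at each point of~$T$.
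  Countably many finite unions of these basic sets cover~$T$, and by
  compactness the intersection of those unions is~$T$.

  For (2) note that, by compactness, $T$~has a point~$y$ all of whose
  neighbourhoods meet~$T$ in an uncountable set.
  As $T\setminus\{y\}$ is $\sigma$-compact it contains an uncountable compact
  set, and hence a second such point.
  Therefore every uncountable closed set contains two disjoint uncountable
  closed sets.
  So we can choose uncountable closed subsets~$T_s$ of~$T$, for
  $s\in2^{<\omega}$, such that $T_{s*0}$ and~$T_{s*1}$ are disjoint subsets
  of~$T_s$.
  Pick $d_s\in T_s$ for every~$s$.
  The closure of $\{d_s:s\in2^{<\omega}\}$ meets $\bigcap_nT_{b\restr n}$ for
  every $b\in2^\omega$, and these intersections are pairwise disjoint.
\end{proof}

\section*{BIG sets in $X^2$}

In this section $X$ and~$Y$ are compact, $Y$~is first-countable, and
$\varphi:X\to Y$ is a continuous surjection with metrizable fibres.
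Every fibre is a metrizable $G_\delta$-set, so $X$~is first-countable too.

The \emph{trace} of a closed subset~$K$ of~$X^2$ is the closed subset
$$
\tr K=\{\varphi(z):\orpr zz\in K\}
$$
of~$Y$.
Borrowing the term from~\cite{DH} we call $K$ \emph{BIG} if $\tr K$ is
uncountable.

A closed part of the diagonal that is not BIG can be removed at no cost.

\begin{lemma}\label{lemma.small}
  If $K$ is a closed subset of~$\Delta$ that is not BIG then $X^2\setminus K$
  is $\sigma$-compact.
\end{lemma}

\begin{proof}
  Let $M=\varphi^{-1}[\tr K]$.
  By Lemma~\ref{lemma.dichotomy} this is a closed $G_\delta$-set in~$X$.
  It is the union of countably many compact metrizable fibres, so it has a
  countable network and is metrizable.
  Now $K$~is a closed subset of the metrizable $G_\delta$-set~$M^2$, hence it
  is a $G_\delta$-set in~$X^2$.
\end{proof}

On the other hand, bigness is always witnessed by countable sets.

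\begin{lemma}\label{lemma.countable}
  Let $\omegaseq{A}$ be a sequence of subsets of~$X^2$ such that
  $\bigcap_k\overline{A_k}$ is BIG.
  Then there are countable sets $B_k\subseteq A_k$ such that
  $\bigcap_k\overline{B_k}$ is BIG.
\end{lemma}

\begin{proof}
  Let $K=\bigcap_k\overline{A_k}$ and use Lemma~\ref{lemma.dichotomy} to find
  a countable $D\subseteq\tr K$ with uncountable closure.
  For each $d\in D$ take $z_d\in X$ with $\varphi(z_d)=d$ and
  $\orpr{z_d}{z_d}\in K$.
  As $X^2$ is first-countable there is, for each~$k$, a countable
  $B_k\subseteq A_k$ whose closure contains all points~$\orpr{z_d}{z_d}$.
  The trace of $\bigcap_k\overline{B_k}$ is closed and contains~$D$, so it is
  uncountable.
\end{proof}

\section*{Existence of cluster points off the diagonal}

By Lemma~\ref{lemma.countable} we need only consider sequences of countable
sets, and there are just $\cee$~many of those.
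By Lemma~\ref{lemma.dichotomy} each relevant sequence offers $\cee$~many
points at which to act.
This is what makes the following construction possible.

\begin{lemma}\label{lemma.main}
  Let $Y$ be an uncountable first-countable compact space.
  Let $F=[0,1]$ or, if $Y$ is zero-dimensional, let $F$ be either of $[0,1]$
  and~$\{0,1\}$.
  There is a non-metrizable closed subspace~$X$ of $Y\times F^\cee$ such that
  the projection $\varphi:X\to Y$ is an irreducible surjection, every fibre
  of~$\varphi$ is a single point or a copy of~$F$, and
  \begin{itemize}
  \item[$(*)$] if $\omegaseq{A}$ is a sequence of subsets of
       $X^2\setminus\Delta$ and $\bigcap_k\overline{A_k}$ is BIG, then
       $\bigcap_k\overline{A_k}$ is not contained in~$\Delta$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For a point $z=\orpr yt$ of $Y\times F^\gamma$ we write $\varphi(z)=y$,
  $z(\alpha)=t(\alpha)$ and $z\restr\beta=\orpr y{t\restr\beta}$.

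  \smallskip
  We first describe the form of the recursion.
  We shall choose distinct points $y_\alpha\in Y$, for $\alpha<\cee$, and
  closed subsets $X_\gamma$ of $Y\times F^\gamma$, for $\gamma\le\cee$.
  We start with $X_0=Y$, and if $\gamma$ is a limit then
  $$
  X_\gamma=\{z\in Y\times F^\gamma:
             z\restr\beta\in X_\beta\text{ for all }\beta<\gamma\}.
  $$
  At stage~$\alpha$ we choose $y_\alpha$ and a continuous function
  $$
  g_\alpha:\{z\in X_\alpha:\varphi(z)\neq y_\alpha\}\to F.
  $$
  We then let $X_{\alpha+1}$ consist of those $z\in Y\times F^{\alpha+1}$ for
  which $z\restr\alpha\in X_\alpha$ and either $\varphi(z)=y_\alpha$ or
  $z(\alpha)=g_\alpha(z\restr\alpha)$.
  This set is closed, because the domain of~$g_\alpha$ is open in~$X_\alpha$.
  In the end $X=X_\cee$.

  A point~$z$ of~$X_\beta$ can be extended one coordinate at a time.
  The value at coordinate~$\alpha$ is forced, except when
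  $\varphi(z)=y_\alpha$, in which case every value is allowed.
  So, whatever our choices are, the following hold for
  $\beta\le\gamma\le\cee$.
  \begin{itemize}
  \item[(a)] Restriction maps $X_\gamma$ onto~$X_\beta$.
     A point $z\in X_\gamma$ is determined by $z\restr\beta$ if
     $\varphi(z)\notin\{y_\alpha:\beta\le\alpha<\gamma\}$.
  \item[(b)] If $\alpha<\gamma$ then $z\mapsto z(\alpha)$ is a homeomorphism
     from the fibre of~$X_\gamma$ over~$y_\alpha$ onto~$F$.
     All other fibres of~$X_\gamma$ are single points.
  \end{itemize}
  In particular $|X_\gamma|=\cee$ for all~$\gamma$.

  \smallskip
  Next comes the bookkeeping.
  Let $\gamma<\cee$.
  A \emph{$\gamma$-task} is a sequence $\omegaseq{B}$ of countable subsets of
  $X_\gamma^2\setminus\Delta$ for which the closed set
  $$
  S=\bigl\{y\in Y:\orpr yy\text{ is in the closure of }
      (\varphi\times\varphi)[B_k]\text{ for all }k\bigr\}
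  $$
  is uncountable.
  There are at most $\cee$ many $\gamma$-tasks.
  There is also at least one: take a countable $D\subseteq Y$ with uncountable
  closure and a countable $E\subseteq X_\gamma$ with $\varphi[E]=D$, and let
  $B_k=E^2\setminus\Delta$ for all~$k$; then $S$ contains
  $\overline D\setminus D$.
  As soon as $X_\gamma$ is defined we list the $\gamma$-tasks in a sequence of
  length~$\cee$, repetitions allowed.
  We fix in advance a surjection
  $\alpha\mapsto\orpr{\gamma_\alpha}{\xi_\alpha}$ from~$\cee$ onto
  $\cee\times\cee$ such that $\gamma_\alpha\le\alpha$ for all~$\alpha$.

  We also fix a function $\kappa:\omega\to\omega$ that takes every value at
  infinitely many even numbers, and points $q_n\in F$, for odd~$n$, that run
  through a dense subset of~$F$ with every term repeated infinitely often.

  \smallskip
  Now we describe stage~$\alpha$.
  Write $\gamma=\gamma_\alpha$, let $\omegaseq{B}$ be the $\gamma$-task with
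  index~$\xi_\alpha$, and let $S$ be as above.
  By Lemma~\ref{lemma.dichotomy} we have $|S|=\cee$.
  So we can take $y_\alpha\in S$ different from all $y_\beta$ with
  $\beta<\alpha$, and different from $\varphi(u)$ and $\varphi(v)$ for all
  $\orpr uv\in\bigcup_kB_k$.

  Let $\omegaseq[n]{O}$ be a decreasing local base at~$y_\alpha$.
  Recursively choose $\orpr{u_n}{v_n}\in B_{\kappa(n)}$ such that
  $\varphi(u_n)$ and $\varphi(v_n)$ belong to
  $$
  O_n\setminus\{\varphi(u_m),\varphi(v_m):m<n\}.
  $$
  This is possible because the displayed set is a neighbourhood
  of~$y_\alpha$ and $y_\alpha\in S$.
  Since $u_n\neq v_n$ for all~$n$, the points $u_0,v_0,u_1,v_1,\ldots$ are all
  distinct.
  Their images converge to~$y_\alpha$, so they form a closed discrete subset
  of the $\sigma$-compact space
  $$
  L=\{z\in X_\gamma:\varphi(z)\neq y_\alpha\}.
  $$
  Hence there is a continuous $g:L\to F$ such that
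  \begin{itemize}
  \item $g(u_n)=0$ and $g(v_n)=1$ if $n$ is even, and
  \item $g(u_n)=g(v_n)=q_n$ if $n$ is odd.
  \end{itemize}
  If $F=[0,1]$ this follows from the Tietze--Urysohn theorem.
  If $F=\{0,1\}$ then $L$ is zero-dimensional, and we separate two disjoint
  closed sets by a clopen set.
  We define $g_\alpha(z)=g(z\restr\gamma)$.
  This completes the construction, and (b) gives the statement about the
  fibres.

  \smallskip
  To verify $(*)$ let $\omegaseq{A}$ be as in its statement.
  By Lemma~\ref{lemma.countable} we may assume that every $A_k$ is countable.
  The set
  $$
  C=\Bigl\{\varphi(a),\varphi(b):\orpr ab\in\bigcup\nolimits_kA_k\Bigr\}
  $$
  is then countable, so there is a $\gamma<\cee$ such that $y_\alpha\notin C$
  whenever $\alpha\ge\gamma$.
  Let
  $$
  B_k=\{\orpr{a\restr\gamma}{b\restr\gamma}:\orpr ab\in A_k\}.
  $$
  By~(a) the sets $B_k$ are disjoint from the diagonal of~$X_\gamma$.
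  Also $(\varphi\times\varphi)[B_k]=(\varphi\times\varphi)[A_k]$, so the
  associated set~$S$ contains the trace of $\bigcap_k\overline{A_k}$.
  Thus $\omegaseq{B}$ is a $\gamma$-task, and it was treated at some
  stage~$\alpha$ with $\gamma_\alpha=\gamma$.

  Each pair $\orpr{u_n}{v_n}$ chosen at that stage is the restriction of a
  pair $\orpr{a_n}{b_n}\in A_{\kappa(n)}$.
  The points $\varphi(a_n)$ and $\varphi(b_n)$ differ from~$y_\alpha$ and
  converge to it, and for even~$n$ we have $a_n(\alpha)=g(u_n)=0$ and
  $b_n(\alpha)=g(v_n)=1$.
  For $i<2$ let $e_i$ be the unique point of~$X$ with $\varphi(e_i)=y_\alpha$
  and $e_i(\alpha)=i$.
  The only possible cluster point of
  $\langle\orpr{a_n}{b_n}:n\text{ even}\rangle$ is $\orpr{e_0}{e_1}$, so by
  compactness the sequence converges to that point.
  Every $A_k$ contains infinitely many of its terms.
  Therefore $\orpr{e_0}{e_1}\in\bigcap_k\overline{A_k}$, and $e_0\neq e_1$.

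  \smallskip
  If $X$ were metrizable then countably many coordinates would separate its
  points, so that $z\mapsto z\restr\gamma$ would be injective on~$X$ for some
  $\gamma<\cee$.
  But by~(b) this map is constant on the fibre over~$y_\gamma$, which has more
  than one point.

  \smallskip
  Finally we check irreducibility.
  Let $H\subseteq X$ be closed with $\varphi[H]=Y$, and put
  $H_\gamma=\{z\restr\gamma:z\in H\}$.
  We prove by induction that $H_\gamma=X_\gamma$.
  This holds for $\gamma=0$, and at a limit $H_\gamma$ is both closed and
  dense in~$X_\gamma$.
  If $H_\alpha=X_\alpha$ then, by~(a), $H_{\alpha+1}$ contains every point
  of~$X_{\alpha+1}$ that does not lie over~$y_\alpha$.
  For odd~$n$ let $w_n\in X_{\alpha+1}$ extend the point~$u_n$ chosen at
  stage~$\alpha$.
  Then $w_n\in H_{\alpha+1}$ and $w_n(\alpha)=q_n$, and the points
  $\varphi(w_n)$ converge to~$y_\alpha$.
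  By the choice of the~$q_n$ every point over~$y_\alpha$ is a cluster point of
  the~$w_n$.
  Hence $H_{\alpha+1}=X_{\alpha+1}$.
\end{proof}

\begin{remark}
  Each task has to be met at one point only, and each point serves one task
  only.
  We never ask the point~$y_\alpha$ to respect all earlier tasks.
  This is why no assumption on the size of~$\cee$ is needed.
\end{remark}

\section*{The main result}

We now convert property~$(*)$ into covering and separation properties.

\begin{theorem}\label{thm.star}
  Let $\varphi:X\to Y$ be a continuous surjection with metrizable fibres,
  where $X$~is compact and $Y$~is first-countable.
  If $(*)$ holds then $X^2\setminus\Delta$ is collectionwise normal and
  countably paracompact, and its closed discrete subsets are countable.
\end{theorem}

\begin{proof}
  Write $Z=X^2\setminus\Delta$ and let $\omegaseq{U}$ be an open cover of~$Z$.
  Put $A_k=Z\setminus U_k$ and $K=\bigcap_k\overline{A_k}$.
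  The sets~$A_k$ are closed in~$Z$ and have empty intersection, so
  $K\subseteq\Delta$.
  By~$(*)$ the set~$K$ is not BIG, and so, by Lemma~\ref{lemma.small}, the
  space $L=X^2\setminus K$ is $\sigma$-compact and hence paracompact.

  The sets $V_k=X^2\setminus\overline{A_k}$ form an open cover of~$L$, and
  $V_k\cap Z=U_k$.
  Take a locally finite open cover $\omegaseq{W}$ of~$L$ such that the closure
  of~$W_k$ in~$L$ is contained in~$V_k$.
  The sets $W_k\cap Z$ form a locally finite open cover of~$Z$, and the
  closure of $W_k\cap Z$ in~$Z$ is contained in~$U_k$.
  This proves that $Z$ is countably paracompact.
  Applied to covers in which only $U_0$ and~$U_1$ are nonempty it proves that
  $Z$~is normal.

  Next let $D$ be closed and discrete in~$Z$.
  Suppose that $\overline D$ is BIG.
  By Lemma~\ref{lemma.countable} there is a countable $B\subseteq D$ with a
  BIG closure; it must be infinite, say $B=\{d_n:n\in\omega\}$ without
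  repetitions.
  The closures of the sets $A_k=\{d_n:n\ge k\}$ all meet~$\Delta$ in the same
  set as $\overline B$ does, so $\bigcap_k\overline{A_k}$ is BIG.
  By~$(*)$ this intersection has a point in~$Z$.
  That point is an accumulation point of~$D$, which is impossible.

  So $K=\overline D\cap\Delta$ is not BIG.
  As $D$ is closed and discrete in the $\sigma$-compact space
  $X^2\setminus K$, it is countable.

  It follows that every discrete family of nonempty closed subsets of~$Z$ is
  countable.
  In a normal space such a family can be separated by disjoint open sets, so
  $Z$~is collectionwise normal.
\end{proof}

Putting the pieces together we obtain the theorem announced in the
introduction.

\begin{theorem}\label{thm.main}
  Every uncountable first-countable compact space~$Y$ is the image, under an
  irreducible map~$\varphi$, of a non-metrizable compact space~$X$ such that
  $X^2\setminus\Delta$ is collectionwise normal, countably paracompact and
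  without uncountable closed discrete subsets.

  If\/ $Y$ is zero-dimensional then one can have $X$ zero-dimensional and
  $\varphi$ at most two-to-one.
  If\/ $Y$ is connected then one can have $X$ connected.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm.star} to the map from Lemma~\ref{lemma.main}.
  For zero-dimensional~$Y$ use $F=\{0,1\}$.
  For connected~$Y$ use $F=[0,1]$; then $\varphi$ is a closed map with
  connected fibres onto a connected space, so $X$~is connected.
\end{proof}

\begin{corollary}
  There are non-metrizable $\nabla$-normal compact spaces of each of the
  following kinds: separable and zero-dimensional; separable and connected;
  of cellularity~$\cee$.
\end{corollary}

\begin{proof}
  Let $Y$ be the Cantor set, the unit interval, and the lexicographically
  ordered square, respectively.
  An irreducible preimage of a separable compact space is separable, and
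  disjoint open sets have disjoint preimages.
\end{proof}

\begin{corollary}
  A space is a continuous image of a $\nabla$-normal compact space if and only
  if it is a continuous image of a first-countable compact space.
\end{corollary}

\begin{proof}
  Compact $\nabla$-normal spaces are first-countable, by~\cite{AK}.
  For the converse use Theorem~\ref{thm.main}, together with the fact that
  countable compact spaces are metrizable and hence $\nabla$-normal.
\end{proof}

\begin{remark}
  The square cannot be replaced by the cube.
  Suppose that $X$ is compact and that $X^3\setminus\{\langle x,x,x\rangle:
  x\in X\}$ is normal.
  In this space the sets $\{\langle u,v,u\rangle:u\neq v\}$ and
  $\{\langle u,v,v\rangle:u\neq v\}$ are closed and disjoint, so a continuous
  real-valued function~$f$ separates them.
  Then $\orpr uv\mapsto f(u,v,\cdot)$ is a continuous map from
  $X^2\setminus\Delta$ to the Banach space~$C(X)$ that assigns to every pair a
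  function that separates its two points.
  Stepanova~\cite{St} proved that a compact space that admits such a map is
  metrizable.
\end{remark}

\begin{remark}
  By~\cite{LT} no $\ZFC$ construction can make $X^2$ hereditarily normal.
  We do not know whether there is, in~$\ZFC$, a non-metrizable $\nabla$-normal
  compact space that is perfectly normal.
\end{remark}

\end{document}
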